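\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rea}{\mathbf{R}}
\newcommand{\ints}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\intd}[1]{\,\mathrm{d}#1}
\newcommand{\myvec}[1]{\overline{#1}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\dimf}{\dim_{\mathrm{F}}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\e}{e}

\begin{document}
\title{Fourier dimension of images under a random series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Ekstr\"om's theorem that a Borel set of real numbers
with Hausdorff dimension $s$ can be mapped by a $C^{m + \alpha}$-diffeomorphism
onto a set with Fourier dimension at least $s / (m + \alpha)$. The diffeomorphism
is the identity plus a random series of dyadic bumps, and its distribution does
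not depend on the set. A separate counting argument shows that the same map
almost surely achieves the bound $\min(s, 2s / (m + \alpha))$.
\end{abstract}

\maketitle

\section{Introduction}
A Borel set $F \subset \rea$ has large \emph{Fourier dimension} if it carries a
probability measure whose Fourier transform decays like a large negative power of
the frequency. This dimension, written $\dimf F$, never exceeds the Hausdorff
dimension $\dimh F$, and the sets for which the two agree are the
\emph{Salem sets}. Diffeomorphisms preserve Hausdorff dimension, but they can
increase Fourier dimension: Ekstr\"om \cite[Theorem~1]{ekstrom16} proved that every
Borel set $F$ has a $C^{m + \alpha}$-diffeomorphic image with Fourier dimension at
least $\dimh F / (m + \alpha)$.

The random map in \cite{ekstrom16} widens the gaps of a compact set. Since $F$ need
not have suitable gaps, a translate of $F$ is intersected with a fat Cantor set,
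whose gaps are then counted at all scales. The translation depends on the choice of
a measure on $F$, so to reach the exponent $\dimh F$ one has to cut out countably
many pieces of $F$, construct a map for each of them, and glue the maps together
without losing smoothness.

None of these steps is needed if the randomness is put everywhere instead of in the
gaps. In the proof below, a smooth bump with a random height is added to the
identity at every dyadic scale and position. The resulting map is a diffeomorphism
by termwise differentiation. In the moment estimate for the Fourier transform, the
cancellation comes from one random coefficient, that of a bump covering an isolated
point. As the construction involves neither $F$ nor a measure on $F$, the exponent
$\dimh F$ is reached by intersecting countably many events of probability one. The
only result quoted is Frostman's lemma.

That proof is complete at the end of Section~\ref{mainsection}.
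Section~\ref{extrasection} is a supplement, where one estimate is refined to show
that the same map does better when $m + \alpha > 1$. In particular a
$C^2$-diffeomorphism is enough to make any Borel set Salem. It was asked in
\cite{ekstrom16} whether there is a set $F$ for which the bound
$\dimh F / (m + \alpha)$ cannot be exceeded, and it follows that this happens only in
the trivial cases $\dimh F = 0$ and $m + \alpha = 1$.

\subsection{Related work}
The use of high moments to bound the Fourier transform of a random measure goes back
to Salem \cite{salem51}. Kahane \cite[Chapters~17 and~18]{kahane85} applied it to
images under Brownian and fractional Brownian motion, Bluhm \cite{bluhm99} to random
perturbations of self-similar measures, and Shieh and Xiao \cite{shiehxiao06} to more
general Gaussian fields. The present proof uses this method too. In particular, the
idea of splitting the moment integral according to whether every point has a nearby
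partner is Kahane's, and a form of it is used in \cite{ekstrom16}. The simplification
lies in the choice of the random map, which is a smooth analogue, with bounded
coefficients, of the L\'evy--Ciesielski series for Brownian motion and of random
wavelet series.

More is known for measures with self-similar structure. Kaufman \cite{kaufman84}, and
later Mosquera and Shmerkin \cite{mosquerashmerkin18}, obtained polynomial Fourier
decay for images of homogeneous self-similar measures under $C^2$-maps with positive
second derivative. Algom, Ben Ovadia, Rodriguez Hertz and Shannon \cite{ABRS26} showed
that such decay can also be produced by a diffeomorphism whose derivative is constant
on the support of the self-similar measure. These results do not cover arbitrary
Borel sets.

\subsection{Some definitions and notation}
Throughout, $m \geq 1$ is an integer, $\alpha \in [0, 1]$ and
	$$
	r = m + \alpha.
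	$$
A function on $\rea$ is of class $C^{m + \alpha}$ if it is of class $C^m$ and, when
$\alpha > 0$, its $m$th derivative is H\"older continuous with exponent $\alpha$. A
\emph{$C^{m + \alpha}$-diffeomorphism} is a bijection of $\rea$ that belongs to this
class together with its inverse.

The notation $X \lesssim Y$ stands for $|X| \leq CY$, where $C$ may depend on
parameters that have been fixed, but not on the frequency $\xi$, the scale $n$ or the
variables of integration. With $\e(y) = e^{2\pi i y}$, put
	$$
	\widehat\mu(\xi) = \int \e(-\xi x) \intd\mu(x), \qquad
	\dimf \mu = \sup\left\{ s \in [0, 1]; \,
	\widehat\mu(\xi) \lesssim |\xi|^{-s / 2} \right\}
	$$
for a probability measure $\mu$ on $\rea$, and let $\dimf F$ be the supremum of
$\dimf \mu$ over those $\mu$ with $\mu(F) = 1$. The image of a measure $\lambda$ under
a map $f$ is written $f\lambda$.

For $s \in (0, 1]$, an \emph{$s$-Frostman measure} will mean a probability measure
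$\lambda$ whose support has diameter at most $1$ and for which there is a constant $A$
such that
	$$
	\lambda(I) \leq A |I|^s \qquad \text{for all intervals } I.
	$$
Frostman's lemma \cite[Theorem~8.8]{mattila95} says that if $F$ is a Borel set and
$0 < s < \dimh F$, then some $s$-Frostman measure gives full measure to $F$. (The
condition on the diameter is met by restricting to a unit interval and normalising.)

\section{Construction and main results}
The goal is the following theorem.

\begin{theorem}[Ekstr\"om] \label{setthm}
For every Borel set $F \subset \rea$, some $C^{m + \alpha}$-diffeomorphism $f$ of
$\rea$ satisfies
	$$
	\dimf f(F) \geq \frac{\dimh F}{m + \alpha}.
	$$
\end{theorem}

It will be seen that almost every realisation of the random map below has this
property.

\subsection{The random map $f_\omega$}
Fix a $C^\infty$-function $\varphi \geq 0$ that vanishes outside $[0, 5]$ and satisfies
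$\varphi(x) = x$ on $[1, 4]$. (For Theorem~\ref{setthm}, the last condition is only used
in the form $\varphi \geq 1$ on $[1, 2]$.) Fix also a probability measure $\nu$ on $\rea$
with a $C^\infty$-density supported in $[0, 1]$. By integration by parts,
	\begin{equation} \label{nueq}
	\widehat\nu(\xi) \lesssim |\xi|^{-N} \qquad \text{for each } N \geq 1.
	\end{equation}
Let $\omega_{n, k}$, for $n \geq 1$ and $k \in \ints$, be independent random variables
with distribution $\nu$, and define
	$$
	f_\omega(x) = x + \sum_{n = 1}^\infty a_n
	\sum_{k \in \ints} \omega_{n, k} \, \varphi(2^n x - k),
	\qquad a_n = \frac{2^{-nr}}{4M n^2},
	$$
where $M = 5 \max_{0 \leq j \leq m + 1} \| \varphi^{(j)} \|_\infty$.

\begin{theorem} \label{measurethm}
Every $f_\omega$ is a $C^{m + \alpha}$-diffeomorphism. If $\lambda$ is an $s$-Frostman
measure, then $\dimf f_\omega \lambda \geq s / r$ almost surely.
\end{theorem}

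\subsection{A better exponent}
The next result is not used in the proof of Theorem~\ref{setthm}.

\begin{theorem} \label{betterthm}
If $\lambda$ is an $s$-Frostman measure, then
$\dimf f_\omega \lambda \geq \min(s, 2s / r)$ almost surely. If $F \subset \rea$ is a
Borel set, then almost surely
	$$
	\dimf f_\omega(F) \geq \min\left(1, \frac{2}{m + \alpha}\right) \dimh F.
	$$
\end{theorem}

\section{Proof of Theorem~\ref{measurethm} and Theorem~\ref{setthm}} \label{mainsection}
The passage from moments to almost sure decay is standard (compare
\cite[Lemma~6]{ekstrom16} and \cite{fraser24}). It takes only a few lines if the Fourier
transform is sampled at the square roots of the integers.

\begin{lemma} \label{momentlemma}
Let $\mu_\omega$ be a random compactly supported probability measure on $\rea$, let
$q \geq 1$, and suppose that $\E |\widehat\mu_\omega(\xi)|^{2q} \lesssim \xi^{-\beta}$
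for $\xi \geq 1$. Then $\dimf \mu_\omega \geq \min(1, (\beta - 3) / q)$ almost surely.
\end{lemma}

\begin{proof}
Let $\xi_j = \sqrt{j}$. The sum
$\sum_{j \geq 1} \xi_j^{\beta - 3} |\widehat\mu_\omega(\xi_j)|^{2q}$ has finite
expectation, so its terms are bounded for almost every $\omega$. Fix such an $\omega$.
The function $\widehat\mu_\omega$ is Lipschitz since $\mu_\omega$ has compact support, and
every $\xi \geq 1$ is within $1 / \xi$ of some $\xi_j \in [\xi / 2, \xi]$. Therefore
	$$
	|\widehat\mu_\omega(-\xi)| = |\widehat\mu_\omega(\xi)|
	\lesssim \xi^{-(\beta - 3) / (2q)} + \xi^{-1} \qquad \text{for } \xi \geq 1,
	$$
which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{measurethm}]
\emph{Smoothness.} Let $g_n(x) = \sum_k \omega_{n, k} \varphi(2^n x - k)$. For each $x$
at most five of the numbers $2^n x - k$ lie in $(0, 5)$, so
$\| g_n^{(j)} \|_\infty \leq M 2^{nj}$ for $0 \leq j \leq m + 1$. Consequently
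	$$
	\big| g_n^{(m)}(y) - g_n^{(m)}(x) \big|
	\leq 2M 2^{nm} \min(1, 2^n |y - x|) \leq 2M 2^{nr} |y - x|^\alpha.
	$$
Since $\sum_n a_n M 2^{nr} \leq 1 / 2$, the series $\sum_n a_n g_n$ can be differentiated
termwise $m$ times, $f_\omega$ is of class $C^{m + \alpha}$, and
$|f_\omega' - 1| \leq 1 / 2$. Thus $f_\omega$ has a Lipschitz inverse of class $C^m$. The
$m$th derivative of the inverse is a polynomial in the bounded $\alpha$-H\"older
functions $1 / f_\omega', f_\omega', \ldots, f_\omega^{(m)}$, composed with
$f_\omega^{-1}$, so the inverse is of class $C^{m + \alpha}$ as well.

\emph{Decay.} Let $\mu_\omega = f_\omega \lambda$, and fix an integer $q \geq 1$ and a
number $t > r$. Given $\xi \geq 1$, define $n \geq 1$ by
	\begin{equation} \label{scaleeq}
	2^{(n - 1)t} \leq \xi < 2^{nt}.
	\end{equation}
For $\myvec x, \myvec y \in \rea^q$, put
	$$
	S = \sum_{i = 1}^q \big( f_\omega(y_i) - f_\omega(x_i) \big), \qquad
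	h_{l, k} = \sum_{i = 1}^q \big( \varphi(2^l y_i - k) - \varphi(2^l x_i - k) \big).
	$$
For any $l \geq 1$ and $k \in \ints$, the variable $S$ is the sum of
$a_l h_{l, k} \omega_{l, k}$ and a variable that is independent of $\omega_{l, k}$.
Together with Fubini's theorem, this gives
	\begin{equation} \label{momenteq}
	\E |\widehat\mu_\omega(\xi)|^{2q}
	= \int \E \e(\xi S) \intd{\lambda^{2q}}(\myvec x, \myvec y)
	\qquad \text{and} \qquad
	|\E \e(\xi S)| \leq |\widehat\nu(a_l h_{l, k} \xi)|.
	\end{equation}

Let $B$ consist of those $(\myvec x, \myvec y)$ for which every $y_i$ is within distance
$5 \cdot 2^{-n}$ of some $x_j$. For fixed $\myvec x$ this confines each $y_i$ to a union
of $q$ intervals of length $10 \cdot 2^{-n}$, so
	$$
	\lambda^{2q}(B) \leq \left( 10 q A 2^{-ns} \right)^q.
	$$
If $(\myvec x, \myvec y) \notin B$, take a point $y_i$ at distance more than
$5 \cdot 2^{-n}$ from every $x_j$, and choose $k$ with $2^n y_i - k \in [1, 2]$. The
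non-negative function $\varphi(2^n \cdot {} - k)$ is at least $1$ at $y_i$ and vanishes at
every $x_j$, and hence $h_{n, k} \geq 1$. It follows from \eqref{nueq} and
\eqref{momenteq} that, for each $N$,
	$$
	\E |\widehat\mu_\omega(\xi)|^{2q} \lesssim 2^{-nsq} + (a_n \xi)^{-N}.
	$$
By \eqref{scaleeq}, $(a_n \xi)^{-1} \lesssim n^2 2^{-n(t - r)}$, so if $N > sq / (t - r)$
then
	$$
	\E |\widehat\mu_\omega(\xi)|^{2q} \lesssim 2^{-nsq} \leq \xi^{-sq / t}.
	$$
Lemma~\ref{momentlemma} now gives $\dimf \mu_\omega \geq s / t - 3 / q$ almost surely. To
finish, take $t = r + 1 / q$ and let $q \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{setthm}]
The identity will do if $\dimh F = 0$. Otherwise, choose for each rational
$s \in (0, \dimh F)$ an $s$-Frostman measure $\lambda_s$ with $\lambda_s(F) = 1$. By
Theorem~\ref{measurethm}, almost every $\omega$ satisfies
$\dimf f_\omega \lambda_s \geq s / r$ for all of these $s$ at once. Each
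$f_\omega \lambda_s$ gives full measure to the Borel set $f_\omega(F)$, and so
$\dimf f_\omega(F) \geq \dimh F / r$.
\end{proof}

\section{Proof of Theorem~\ref{betterthm}} \label{extrasection}
So far only the bumps at one scale have been used for a given frequency. By also using
the linear parts of the wider bumps, the set $B$ can be replaced by a set of smaller
measure. The numbers $h_{l, k}$ are as in the previous section.

\begin{lemma} \label{countlemma}
Fix an $s$-Frostman measure $\lambda$ and an integer $q \geq 2$, and for $n \geq 1$ let
	$$
	B_n = \left\{ (\myvec x, \myvec y) \in (\supp \lambda)^{2q}; \,
	|h_{l, k}| \leq 4^{l - n} \text{ for all } 1 \leq l \leq n \text{ and }
	k \in \ints \right\}.
	$$
Then $\lambda^{2q}(B_n) \lesssim (n 4^{-ns})^{q - 1}$.
\end{lemma}

\begin{proof}
At the cost of a factor $(2q)!$, it is enough to consider the part of $B_n$ where one
fixed permutation arranges the coordinates as $z_1 \leq \ldots \leq z_{2q}$. There
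	$$
	h_{l, k} = \sum_{j = 1}^{2q} \sigma_j \varphi(2^l z_j - k)
	$$
with fixed signs $\sigma_j = \pm 1$. The first step is to find a constant $K \geq 1$,
depending only on $q$, such that whenever a gap $d = z_{p + 1} - z_p$ is larger than
$K 2^{-n}$,
	\begin{equation} \label{balanceeq}
	\sum_{j \leq p} \sigma_j = 0
	\qquad \text{and} \qquad
	\Big| \sum_{j \leq p} \sigma_j z_j \Big| \leq \frac{2qK 4^{-n}}{d}.
	\end{equation}

For each $j$, there are at most $1 + \log_2 (10q)$ integers $l$ such that
$2^l (z_{j + 1} - z_j)$ lies in $[1 / (2q), 5]$. Thus if $K$ is large enough in terms of
$q$, there is an integer $l$ with $5 < 2^l d \leq K$ for which this happens for no $j$.
Since $K 2^{-n} < d \leq 1$, it satisfies $1 \leq l < n$. The points $2^l z_j$ then fall
into clusters of diameter less than $1$ at mutual distances greater than $5$, and
$2^l z_p$ and $2^l z_{p + 1}$ belong to different clusters. Let $Q$ be the set of indices
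of one cluster, and choose $k$ so that $2^l z_j - k \in [2, 4]$ for $j \in Q$. Then
$2^l z_j - k \notin [0, 6]$ for $j \notin Q$, and as $\varphi(x) = x$ on $[1, 4]$,
	$$
	h_{l, k} = \sum_{j \in Q} \sigma_j (2^l z_j - k)
	\qquad \text{and} \qquad
	h_{l, k} - h_{l, k + 1} = \sum_{j \in Q} \sigma_j.
	$$
The last sum is an integer of modulus at most $2 \cdot 4^{l - n} < 1$, so it is $0$.
Therefore
	$$
	\Big| \sum_{j \in Q} \sigma_j z_j \Big| = 2^{-l} |h_{l, k}|
	\leq 2^l 4^{-n} \leq \frac{K 4^{-n}}{d},
	$$
and \eqref{balanceeq} follows by summing over the clusters to the left of the gap.

Now let $p \in \{2, 4, \ldots, 2q - 2\}$, fix $z_1, \ldots, z_{p - 1}$, and consider the
possible pairs $(z_p, z_{p + 1})$, again writing $d = z_{p + 1} - z_p$. An odd number of
signs cannot sum to $0$, so \eqref{balanceeq} applied to the preceding gap shows that
$z_p - z_{p - 1} \leq K 2^{-n}$. Hence the pairs with $d \leq K 2^{-n}$ lie in a set of
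$\lambda^2$-measure $\lesssim 4^{-ns}$. Every other pair has
$2^{-i - 1} < d \leq 2^{-i}$ for some $0 \leq i < n$. For a given $i$, the inequality in
\eqref{balanceeq} confines $z_p$ to an interval of length $8qK 2^i 4^{-n}$ determined by
$z_1, \ldots, z_{p - 1}$, and $z_{p + 1}$ lies in $[z_p, z_p + 2^{-i}]$. These pairs lie in
a set of $\lambda^2$-measure at most
	$$
	A^2 \left( 8qK 2^i 4^{-n} \right)^s 2^{-is} = A^2 (8qK)^s 4^{-ns}.
	$$
Altogether, $(z_p, z_{p + 1})$ is confined to a set of $\lambda^2$-measure
$\lesssim n 4^{-ns}$ that depends only on the preceding coordinates. The lemma follows by
integrating first in $z_{2q}$, then in the $q - 1$ pairs from right to left, and last in
$z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{betterthm}]
Let $\mu_\omega = f_\omega \lambda$ and $R = \max(r, 2)$. Fix an integer $q \geq 2$ and a
number $t > R$, and for $\xi \geq 1$ define $n$ by \eqref{scaleeq}. At each point of
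$(\supp \lambda)^{2q} \setminus B_n$ there are $l \leq n$ and $k$ such that
$|h_{l, k}| > 4^{l - n} \geq 2^{(l - n)R}$, and then
	$$
	a_l |h_{l, k}| \xi \geq \frac{2^{-nR} \xi}{4M n^2}
	\geq \frac{2^{n(t - R) - t}}{4M n^2}.
	$$
Thus \eqref{nueq}, \eqref{momenteq} and Lemma~\ref{countlemma} give, for $N$ large enough,
	$$
	\E |\widehat\mu_\omega(\xi)|^{2q}
	\lesssim \left( n 4^{-ns} \right)^{q - 1} + \big( n^2 2^{-n(t - R)} \big)^N
	\lesssim 4^{-ns(q - 2)} \leq \xi^{-2s(q - 2) / t}.
	$$
Applying Lemma~\ref{momentlemma}, with $t = R + 1 / q$ and $q \to \infty$, shows that
almost surely
	$$
	\dimf \mu_\omega \geq \frac{2s}{R} = \min\left( s, \frac{2s}{r} \right).
	$$
The statement about Borel sets follows from this as in the proof of
Theorem~\ref{setthm}.
\end{proof}

\end{document}
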